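\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bF{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\tpi{\widetilde{\pi}}
\def\1{\mathbf{1}}
\newcommand{\Ymin}{Y^{\min}}
\newcommand{\Yk}{Y^{(k)}}
\newcommand{\Xk}{X^{(k)}}

\title{A submartingale proof of continuity for singular BSDE\\ with random terminal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samuel, Popier and Sezer showed that the minimal supersolution of a superlinear BSDE with random terminal time $S$ attains its singular terminal value in three cases: Markovian values $g(\Xi_S)$, $\xi_1=\infty\cdot\1_{\{\tau\le S\}}$ and $\xi_2=\infty\cdot\1_{\{\tau>S\}}$. We deduce all three from one observation: after a shift and a discount, a power of each truncated solution is a bounded submartingale. Continuity at $S$ then follows from optional stopping, and each terminal value only requires a choice of stopping times. No estimate on the martingale parts of the solution is needed, nor any auxiliary linear BSDE or regularity of a boundary. The same computation shows that the minimal supersolution has a left limit at $S$ for every terminal value, without the additional conditions on the generator used previously.
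\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 60H10, 60G40, 60G44.

\smallskip
\noindent\textbf{Keywords.} Backward stochastic differential equation, singular terminal condition, continuity problem, submartingale.

\section{Introduction and setting}

When the generator of a backward stochastic differential equation (BSDE) decreases superlinearly, the solution can stay finite before the terminal time even if the terminal value is infinite with positive probability. Such singular BSDE were introduced in \cite{P06}. They describe control problems with a terminal constraint \cite{KP15}. We consider
\begin{equation}\label{eq:bsde}
dY_t=-f(t,Y_t,Z_t,U_t)\,dt+Z_t\,dW_t+\int_\cE U_t(e)\,\tpi(de,dt)+dM_t,\qquad Y_S=\xi,
\end{equation}
in a complete, right-continuous filtration $\bF$. Here $W$ is a $d$-dimensional Brownian motion, $\tpi$ is a compensated Poisson random measure with intensity $\mu(de)dt$, and $M$ is a local martingale orthogonal to both. The stopping time $S$ satisfies $0<S<\infty$, and $\xi$ is $\cF_S$-measurable with values in $[0,\infty]$.

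The minimal supersolution $\Ymin$ is the increasing limit of the solutions $\Yk$ with terminal values $\xi\wedge k$. The \emph{continuity problem} asks whether
\begin{equation}\label{eq:cont}
\lim_{t\uparrow S}\Ymin_t=\xi\qquad\text{a.s.}
\end{equation}

For a Brownian filtration and a power generator, Markovian terminal values at an exit time were studied in \cite{P07}. For deterministic $S$, the values $\xi_1$ and $\xi_2$ were treated in \cite{SKP,APS}, and the existence of the limit in \cite{P16}. A later Markovian approach through Malliavin calculus is given in \cite{CDP}. Samuel, Popier and Sezer \cite{SPS} obtained results for all three types of terminal value with random $S$ and general $f$, by a separate method for each type. The Markovian case uses weighted $L^2$ estimates on $(Z,U)$ near the boundary and a passage to the limit against test functions. For $\xi_1$ they use a linear BSDE or a second singular BSDE as an upper bound, and for $\xi_2$ they paste three solutions together.

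Our purpose is to give one short proof of these results. Section \ref{s:crit} shows that $\Xk=((\Yk)^+)^r$ satisfies a differential inequality in which $Z$, $U$ and $M$ do not appear. This gives a criterion for \eqref{eq:cont}: it suffices to stop $\Ymin$ at a time where it has a moment (Proposition \ref{p:crit}). Section \ref{s:limit} obtains the left limit, which is the purpose of \cite[Theorem 3]{SPS}. Sections \ref{s:markov}, \ref{s:xi1} and \ref{s:xi2} apply the criterion to prove, respectively, Theorem 4, Theorems 5 and 6, and Theorem 8 of \cite{SPS}. These numbers refer to the arXiv version of November 2020. No result of \cite{SPS} is used.

Several ingredients come from earlier work. It\^o's formula for a power of the solution is the usual source of $L^r$ estimates \cite{BDHPS,KP14,KP17}. Exploding barriers are due to Keller and Osserman \cite{Ke,Os}, and were applied to BSDE in \cite{P07,KP15}. Stopping at $\tau\wedge S$ appears in \cite{SKP,APS}, and the upper bound in Theorem \ref{t:xi1}(ii) is the one of \cite{SPS}. A decreasing convex function of the solution is used to find a limit in \cite{P16}. The closest precedent for our criterion is \cite[Lemma 7]{SKP}, where a control argument shows, for deterministic $S$ and a power generator, that a finite limit must equal $\xi$.

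\subsection{Bounded data}

We keep the standing assumptions of \cite{SPS}. Put $f^0_t=f(t,0,0,0)$.
\begin{enumerate}[label=\textbf{(A\arabic*)},itemsep=0pt]
\item $f$ is continuous in $y$, and $y\mapsto f(t,y,z,\psi)-\chi y$ is non-increasing for a constant $\chi$.
\item\label{A2} $\Upsilon_t(j)=\sup_{|y|\le j}|f(t,y,0,0)-f^0_t|$ belongs to $L^1((0,T)\times\Omega)$ for all $j,T$.
\item\label{A3} $f(t,y,z,\psi)-f(t,y,z,\psi')\le\int_\cE(\psi-\psi')\kappa_t\,d\mu$ for a progressive kernel $\kappa=\kappa^{y,z,\psi,\psi'}$ with $\kappa\ge-1$ and $|\kappa|\le\vartheta$, where $\vartheta\in L^2(\mu)$ is fixed.
\item\label{A4} $f$ is Lipschitz in $z$ with constant $L_z$.
\end{enumerate}
\begin{enumerate}[label=\textbf{(B\arabic*)},itemsep=0pt]
\item\label{B1} $f(t,y,z,\psi)\le-y^q/\eta_t+f(t,0,z,\psi)$ for $y\ge0$, where $q>1$ and $\eta$ is positive and bounded.
\item\label{B2} $f^0$ is bounded.
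\item\label{B3} $\bE e^{\delta S}<\infty$ for some $\delta>\delta^*$.
\item\label{B4} For some $m>m^*$, $\bE\int_0^S\Upsilon_t(j)^m dt<\infty$ for all $j$.
\end{enumerate}
The thresholds $\delta^*,m^*$ are those of \cite{KP15}. Conditions \ref{B3} and \ref{B4} serve only to guarantee \ref{F1} and \ref{F2} below.

Call an exponent $r>1$ \emph{admissible} if $r\ge2$ or $\vartheta$ is bounded. In \cite{SPS}, as in \cite{KP17}, boundedness of $\vartheta$ is part of \ref{A3} whenever an exponent below $2$ is used, so this is no new restriction. In the Brownian filtration $\bF^W$ we have $\vartheta=0$ and every $r>1$ is admissible.

We quote three standard facts about non-singular BSDE from \cite{KP14,KP17} and \cite[Section 1.3]{KP15}.
\begin{enumerate}[label=\textbf{(F\arabic*)},itemsep=0pt]
\item\label{F1} For a bounded terminal value, \eqref{eq:bsde} has a unique solution in an exponentially weighted $L^{r_0}$ space, for some admissible $r_0$. We call it \emph{classical}.
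\item\label{F2} (Comparison.) Let $Y$ be classical and let $\rho\le S$ be a stopping time. Let $Y'$ be a classical or bounded solution on $[\![0,\rho]\!]$ of the equation with a generator $f'\ge f$. If $Y_\rho\le Y'_\rho$, then $Y\le Y'$ on $[\![0,\rho]\!]$.
\item\label{F3} For a bounded terminal time and an admissible $\ell$, each terminal value in $L^\ell$ gives a unique $L^\ell$ solution, which depends continuously on that value.
\end{enumerate}

\subsection{Singular terminal values}

Let $\Yk$, $k\ge1$, be the classical solution with terminal value $\xi\wedge k$. All processes attached to it are stopped at $S$. Set $C_0=(\|\eta\|_\infty\|f^0\|_\infty)^{1/q}$. A constant $y\ge C_0$ solves the equation with generator $f-f(\cdot,y,0,0)$, which is at least $f$ by \ref{B1}. Hence \ref{F2} gives
\begin{equation}\label{eq:bdd}
\Yk\le Y^{(k+1)},\qquad \Yk\le k\vee C_0 .
\end{equation}
We put $\Ymin=\sup_k\Yk$, and write $Y^\infty$ for this process when $\xi\equiv\infty$. Then $\Ymin_S=\xi$, and $\Ymin\le Y^\infty$ by \ref{F2}. As in \cite{SPS}, the $\Yk$ are understood to be non-negative, which is the case if $f^0\ge0$. This convention plays no part in our proofs of \eqref{eq:cont}.

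We also assume that $\bF$ is left-continuous at $S$, in the sense in which \cite{SPS} uses this condition:
\begin{enumerate}[label=\textbf{(L)}]
\item\label{L} Local martingales do not jump at $S$.
\end{enumerate}
This holds if $S$ is predictable and $\cF_{S-}=\cF_S$. Exit times of diffusions and the solvable times defined below are predictable. \emph{Conditions {\bf(A)}, {\bf(B)} and {\rm\ref{L}} are in force from now on.}

By \ref{L}, $\Yk_{S-}=\xi\wedge k$ for every $k$, so that
\begin{equation}\label{eq:lower}
\liminf_{t\uparrow S}\Ymin_t\ge\xi .
\end{equation}
In particular \eqref{eq:cont} always holds on $\{\xi=\infty\}$.

\begin{definition}[\cite{KP15,SPS}]
A \emph{supersolution} with terminal value $\xi$ at $S$ is a non-negative process $Y$ with $\liminf_{t\uparrow S}Y_t\ge\xi$ which, for some admissible $\ell$ and some stopping times $S_n\uparrow S$, is an $L^\ell$ solution of the equation on each $[\![0,S_n\wedge n]\!]$. The time $S$ is \emph{solvable} if {\rm\ref{L}} holds and $Y^\infty$ is a supersolution with terminal value $\infty$.
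\end{definition}

The theorems of \cite{SPS} on $\xi_1$ and $\xi_2$ include the existence of a supersolution. This is the usual stability argument.

\begin{lemma}\label{l:exist}
If $S$ is solvable, then $\Ymin$ is a supersolution for every $\xi$.
\end{lemma}
\begin{proof}
Take $S_n$ and $\ell$ from the definition for $Y^\infty$, replacing $\ell$ by $\ell\wedge r_0$. Since $Y^{(1)}\le\Yk\le Y^\infty$, we have $\Yk_{S_n\wedge n}\to\Ymin_{S_n\wedge n}$ in $L^\ell$. By \ref{F3}, $\Ymin$ is an $L^\ell$ solution on $[\![0,S_n\wedge n]\!]$. The terminal inequality is \eqref{eq:lower}.
\end{proof}

For the minimality of $\Ymin$ see \cite[Propositions 4 and 7]{KP15}. We do not need it, because any supersolution lying below $\Ymin$ inherits \eqref{eq:cont}. Solvability of $S$ will not be used again.

\section{A submartingale inequality and a continuity criterion}\label{s:crit}

We write $dX\succeq H\,dt$ if $X-\int_0^\cdot H\,dt$ is a local martingale plus an adapted non-decreasing process. If $dX\succeq0$ and $\sup_t|X_t|$ is integrable, then $X$ is a submartingale, by localization and dominated convergence. Fix an admissible $r$ and let $\varphi(x)=(x^+)^r$.

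\begin{lemma}\label{l:ito}
Let $(V,G)$ be either $\big(\Yk,\,f(\cdot,\Yk,0,0)\big)$ or $\big(j-\Yk,\,-f(\cdot,\Yk,0,0)\big)$, with $j\in\bR$. There is a constant $c$, independent of $k$ and $j$, such that on $[\![0,S]\!]$
\[
d\varphi(V)\succeq-\big(\varphi'(V)G+c\,\varphi(V)\big)\,dt .
\]
\end{lemma}
\begin{proof}
Write $dV=-F\,dt+Z\,dW+\int_\cE U\,d\tpi+dM$. In both cases \ref{A3} and \ref{A4} give a kernel $\kappa\ge-1$ with $|\kappa|\le\vartheta$, which we take predictable, such that
\begin{equation}\label{eq:F}
F\le G+L_z|Z|+\int_\cE\kappa U\,d\mu .
\end{equation}
There are constants $c_1,c_2$ such that, for real $x,u,a$ with $-1\le a\le\|\vartheta\|_\infty$ and $z\in\bR^d$,
\begin{align}
\tfrac12\varphi''(x)|z|^2&\ge\varphi'(x)L_z|z|-c_1\varphi(x),\label{eq:e1}\\
\varphi(x+u)-\varphi(x)-\varphi'(x)u&\ge\varphi'(x)au-c_2a^2\varphi(x),\label{eq:e2}
\end{align}
where $\varphi''(0)=0$. Both are clear for $x\le0$, so let $x>0$. Completing the square gives \eqref{eq:e1}. Let $r'=r/(r-1)$. Young's inequality $\varphi(v)\ge rsv-(r-1)s^{r'}$, with $v=x+u$ and $s=(1+a)x^{r-1}\ge0$, gives
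\[
\varphi(x+u)-\varphi(x)-\varphi'(x)(1+a)u\ge-(r-1)\,x^r\big[(1+a)^{r'}-1-r'a\big].
\]
The bracket is $O(a^2)$ on compact subsets of $[-1,\infty)$, and on the whole half-line if $r'\le2$. Since $r$ is admissible, \eqref{eq:e2} follows.

It\^o's formula holds for functions whose derivative is absolutely continuous \cite[Theorem IV.71]{Pr}, hence for $\varphi$. Let $K=\int_0^\cdot\int_\cE\kappa\,d\tpi$. Bound the continuous second-order term using $d[V]^c\ge|Z|^2dt$ and \eqref{eq:e1}. Bound each jump term by \eqref{eq:e2} with $u=\Delta V$ and $a=\Delta K$. This gives
\[
d\varphi(V)\ge\varphi'(V_-)\big(dV+L_z|Z|\,dt+d[V,K]\big)-c_1\varphi(V)\,dt-c_2\varphi(V_-)\,d[K].
\]
As $M$ is orthogonal to $\tpi$, the compensator of $d[V,K]$ is $\int_\cE\kappa U\,d\mu\,dt$. That of $d[K]$ is at most $\|\vartheta\|^2_{L^2(\mu)}dt$. Now \eqref{eq:F} gives the claim with $c=c_1+c_2\|\vartheta\|_{L^2(\mu)}^2$.
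\end{proof}

Put $\Xk=\varphi(\Yk)$, which is bounded by \eqref{eq:bdd}, and $X=\sup_k\Xk=\varphi(\Ymin)$. Fix $\theta>1$ with $r\theta<r+q-1$. By Lemma \ref{l:ito} and \ref{B1}, the drift of $\Xk$ is at least
\[
\frac{r}{\|\eta\|_\infty}\,y^{r+q-1}-r\|f^0\|_\infty\,y^{r-1}-c\,y^r,\qquad y=(\Yk)^+ .
\]
The first term dominates for large $y$. So there is a constant $C>0$, independent of $k$, with
\begin{equation}\label{eq:key}
d\Xk\succeq\big(\Xk+(\Xk)^\theta-C\big)\,dt\qquad\text{on }[\![0,S]\!].
\end{equation}

\begin{proposition}\label{p:crit}
Let $\beta$ and $\rho$ be stopping times with $\rho\le S$. Suppose that, for some admissible $r$,
\[
\bE\big[\1_{\{\beta<\rho\}}\big((\Ymin_\rho)^+\big)^r\big]<\infty .
\]
Then \eqref{eq:cont} holds on $\{\beta<\rho=S\}$.
\end{proposition}
\begin{proof}
By \eqref{eq:key}, the process $e^{-t}(\Xk_t-C)$, stopped at $S$, is a bounded submartingale. Let $N$ be the c\`adl\`ag martingale
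\[
N_t=\bE\big[\1_{\{\beta<\rho\}}e^{-\rho}(X_\rho-C)\,\big|\,\cF_t\big].
\]
Optional stopping and $\Xk\le X$ give $e^{-t}(\Xk_t-C)\le N_t$ on the $\cF_t$-measurable event $\{\beta\le t<\rho\}$. By right-continuity this holds a.s. for all $t$ and $k$ at once, so we may replace $\Xk$ by $X$. On $\{\beta<\rho=S\}$, Condition \ref{L} now gives
\[
\limsup_{t\uparrow S}e^{-t}(X_t-C)\le N_{S-}=N_S=e^{-S}(\xi^r-C).
\]
Thus $\limsup_{t\uparrow S}\Ymin_t\le\xi$ on this event, and \eqref{eq:lower} completes the proof.
\end{proof}

\section{Existence of the left limit}\label{s:limit}

In \cite[Theorem 3]{SPS} the limit is read off from a representation formula for $\Ymin$. That formula requires a concave lower bound on the generator and one of three conditions on the jumps. The limit itself needs none of these, nor \ref{L}. This section is not used in the proofs of \eqref{eq:cont}.

\begin{theorem}\label{t:limit}
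For every $\xi$, the limit $\lim_{t\uparrow S}\Ymin_t$ exists a.s. in $[0,\infty]$.
\end{theorem}
\begin{proof}
Fix integers $j,T\ge1$, take $r=2$, and let
\[
A_t=\int_0^{t\wedge S}\big(2j(\Upsilon_s(j)+\|f^0\|_\infty)+cj^2\big)\,ds .
\]
This process is integrable by \ref{A2} and does not depend on $k$. Since $\Yk\ge0$, Lemma \ref{l:ito} shows that $\varphi(j-\Yk)+A$ is a submartingale on $[0,T]$. Hence the processes
\[
j^2+\bE[A_T\,|\,\cF_t]-A_t-\varphi(j-\Yk_t),\qquad t\le T,
\]
are non-negative c\`adl\`ag supermartingales, increasing in $k$. By Meyer's theorem \cite[VI.18]{DM}, the supremum of such a sequence is a.s. c\`adl\`ag. Therefore $\Ymin\wedge j$ is c\`adl\`ag on $[0,T]$ for all $j$ and $T$, which implies the result.
\end{proof}

\section{Markovian terminal conditions}\label{s:markov}

Let $d\Xi_t=b(\Xi_t)dt+\sigma(\Xi_t)dW_t$, with $b$ and $\sigma$ locally bounded, and let $\cL$ be the associated second-order operator. Let $\xi=g(\Xi_S)$ for a Borel function $g:\bR^d\to[0,\infty]$. Denote by $\mathcal O$ the open set of points near which $g$ is bounded.

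\begin{theorem}\label{t:markov}
If $\Xi_S\in\mathcal O$ a.s. on $\{\xi<\infty\}$, then \eqref{eq:cont} holds.
\end{theorem}

In \cite[Theorem 4]{SPS}, $S$ is the exit time from a bounded $C^3$ domain $D$, the set $F_\infty=\{g=\infty\}\cap\partial D$ is closed, and $g$ is locally bounded off $F_\infty$. On $\{\xi<\infty\}$ we then have $\Xi_S\in\partial D\setminus F_\infty\subset\mathcal O$, so Theorem \ref{t:markov} applies. It gives a limit where that theorem gives a lower limit. In this section $r=2$.

\begin{lemma}\label{l:KO}
Let $g$ be bounded on the open ball $B$ with centre $x_0$ and radius $R$. There is a continuous function $w:B\to\bR$ such that a.s. $X_t\le w(\Xi_t)$ for all $t\le S$ with $\Xi_t\in B$.
\end{lemma}
\begin{proof}
Let $h(x)=R^2-|x-x_0|^2$ and $\alpha=2/(\theta-1)$, so that $\alpha\theta=\alpha+2$. Put $w=\Lambda h^{-\alpha}$ on $B$ and $w=\infty$ elsewhere. On $B$,
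\[
\cL w=\Lambda h^{-\alpha-2}\Big(\tfrac12\alpha(\alpha+1)|\sigma^*\nabla h|^2-\alpha h\,\cL h\Big)\le C'\Lambda^{1-\theta}w^\theta ,
\]
with $C'$ independent of $\Lambda$. Choose $\Lambda$ so large that $\cL w\le w^\theta$ and $w\ge C\vee\sup_Bg^2$ on $B$. In particular $\Xk_S\le w(\Xi_S)$.

Fix $k$ and $t$, and let
\[
E=\{t\le S,\ \Xk_t>w(\Xi_t)\},\qquad\gamma=\inf\{s\ge t:\Xk_s\le w(\Xi_s)\}.
\]
On $E$ we have $\gamma\le S$, and $w(\Xi)<\Xk$ on $[t,\gamma)$. Since $\Xk$ is bounded and $\Xi$ is continuous, $\Xi$ stays in a fixed compact subset of $B$ during $[t,\gamma]$. On this interval \eqref{eq:key} gives
\[
d\big(\Xk-w(\Xi)\big)\succeq\big(w-C+w^\theta-\cL w\big)(\Xi)\,ds ,
\]
and the right side is non-negative. So $\1_E(\Xk-w(\Xi))$ is a bounded submartingale on $[\![t,\gamma]\!]$. On $E$ it is positive at $t$ and, by right-continuity, non-positive at $\gamma$. Hence $\bP(E)=0$. Use right-continuity in $t$ and let $k\to\infty$.
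\end{proof}

\begin{proof}[Proof of Theorem \ref{t:markov}]
Cover $\mathcal O$ by countably many open balls $B'$ such that $g$ is bounded on the concentric ball $B$ of twice the radius. For such a ball and a rational $t\ge0$, take
\[
\beta=t,\qquad\rho=S\wedge\inf\{s\ge t:\Xi_s\notin B'\}.
\]
On $\{\beta<\rho\}$ we have $\Xi_\rho\in\overline{B'}$, so $X_\rho\le\max_{\overline{B'}}w<\infty$ by Lemma \ref{l:KO}. Proposition \ref{p:crit} gives \eqref{eq:cont} on $\{\beta<\rho=S\}$. As $\Xi$ is continuous, these countably many events cover $\{\Xi_S\in\mathcal O\}$, and hence $\{\xi<\infty\}$.
\end{proof}

\section{Terminal condition $\xi_1$}\label{s:xi1}

\begin{theorem}\label{t:xi1}
Let $\tau$ be a stopping time and $\xi=\xi_1=\infty\cdot\1_{\{\tau\le S\}}$. Then \eqref{eq:cont} holds under either of the following conditions:
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item $\bE\big[\1_{\{\tau\le S\}}|Y^\infty_\tau|^r\big]<\infty$ for some admissible $r>1$;
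\item $\bF=\bF^W$ and $\tau$ is solvable.
\end{enumerate}
\end{theorem}

Together with Lemma \ref{l:exist}, this contains \cite[Theorems 5 and 6]{SPS}. In the former the exponent must exceed a threshold depending on $\delta$ and $\delta^*$, which is not needed here.

\begin{proof}
By \eqref{eq:lower} we only have to consider the event $\{S<\tau\}$.

(i) We have $\Ymin_{\tau\wedge S}=\1_{\{\tau\le S\}}\Ymin_\tau\le\1_{\{\tau\le S\}}Y^\infty_\tau$. Apply Proposition \ref{p:crit} with $\beta=0$ and $\rho=\tau\wedge S$.

(ii) Let $Y'$ be a supersolution with terminal value $\infty$ at $\tau$. It is non-negative, continuous on $[0,\tau)$, and tends to $\infty$ at $\tau$. So the times $\gamma_n=\inf\{t:Y'_t\ge n\}$ satisfy $\gamma_n<\tau$ and $\gamma_n\uparrow\tau$, and $Y'$ is a solution bounded by the constant $n\vee Y'_0$ on $[\![0,\gamma_n]\!]$.

Let $n\ge k\vee C_0$. At time $\gamma_n\wedge S$ we have $\Yk\le Y'$. Indeed, if $\gamma_n\le S$ this follows from \eqref{eq:bdd}, and otherwise $S<\tau$ and $\Yk_S=0$. By \ref{F2}, $\Yk\le Y'$ on $[\![0,\gamma_n\wedge S]\!]$. Letting $n\to\infty$ and then $k\to\infty$, we obtain
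\[
\Ymin_{\gamma_n\wedge S}\le Y'_{\gamma_n\wedge S}\le n\vee Y'_0\qquad\text{for every }n .
\]
Proposition \ref{p:crit}, with $\beta=0$ and $\rho=\gamma_n\wedge S$, gives \eqref{eq:cont} on $\{S\le\gamma_n\}$. These events cover $\{S<\tau\}$.
\end{proof}

\section{Terminal condition $\xi_2$}\label{s:xi2}

\begin{theorem}\label{t:xi2}
Let $\tau$ be a stopping time with $\bP(\tau=S)=0$, and let $\xi=\xi_2=\infty\cdot\1_{\{\tau>S\}}$. Then \eqref{eq:cont} holds.
\end{theorem}
\begin{proof}
Since $\Ymin_S=0$ on $\{\tau<S\}$, Proposition \ref{p:crit} applies with $\beta=\tau$ and $\rho=S$. It gives \eqref{eq:cont} on $\{\tau<S\}$, and almost surely $\xi_2=\infty$ outside this event.
\end{proof}

Together with Lemma \ref{l:exist}, this extends \cite[Theorem 8]{SPS} from the Brownian filtration to a general one.

\section{Conclusion}

The continuity theorems of \cite{SPS} all follow from inequality \eqref{eq:key}. Its linear term provides the submartingale behind Proposition \ref{p:crit}, and its superlinear term provides the local bound for Markovian data.

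The criterion also locates the remaining difficulty for general $\xi$. Suppose that $\bF=\bF^W$, and take $\beta=t$ rational and $\rho=S\wedge\inf\{s\ge t:\Ymin_s>n\}$. Each $\Yk$ is continuous, so $\Ymin_\rho\le n$ on $\{\beta<\rho\}$. Hence \eqref{eq:cont} holds wherever $\Ymin$ is bounded near $S$. By Theorem \ref{t:limit}, the left limit at $S$ is therefore a.s. equal to $\xi$ or to $\infty$. We do not determine which terminal values exclude the second possibility on $\{\xi<\infty\}$.

\end{document}
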